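# Weingarten tori in S³: rotational symmetry under first-order conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brendle proved that an embedded torus in $S^3$ with $\lambda_1+\lambda_2=\psi(\lambda_1-\lambda_2)$ is rotationally symmetric, under structure conditions that include two-sided bounds on $\psi''$. We prove this under strictly weaker conditions that do not involve $\psi''$, and for two further classes of relations. In particular, the conclusion holds for every even $C^2$ function $\psi\ge0$ with $|\psi'|\le\frac12$. The results hold for Alexandrov immersed tori, and in that class the constant $\frac12$ is optimal.

## 1. Introduction

Let $F:\Sigma\to S^3\subset\mathbb R^4$ be a smooth immersed torus with unit normal $n$, shape operator $h=dn$ and principal curvatures $\lambda_1\ge\lambda_2$. We consider the Weingarten equation
$$\lambda_1+\lambda_2=\psi(\lambda_1-\lambda_2).\tag{1}$$

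The torus is *Alexandrov immersed* if $F$ extends to an immersion of a compact 3-manifold $N$ with $\partial N=\Sigma$ and $n$ points out of $N$. Every embedded torus is Alexandrov immersed, for either choice of $n$. The torus is *rotationally symmetric* if there is $J\in\mathfrak{so}(4)$ of rank 2 such that $JF$ is everywhere tangent to it.

**Known results.** Brendle [B1] proved Lawson's conjecture that the Clifford torus is the only embedded minimal torus. Andrews and Li [AL] proved that embedded tori of constant mean curvature are rotationally symmetric. For Alexandrov immersions and for other proofs with constant $\psi$, see [B2, HKS, Z]. Linear relations between the principal curvatures are treated in [AHL]. To my knowledge, the best result for general $\psi$ is the following.

**Theorem (Brendle [B3]).** *Suppose that $\psi$ is even and that, for $s>0$,*
$$0\le s\psi'(s)<\min\{\psi(s),s\},\qquad 0\le s\psi''(s)\le 1-\psi'(s)^2.\tag{2}$$
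*Then every embedded torus satisfying (1) is rotationally symmetric.*

Brendle remarks that his proof adapts to Alexandrov immersions.

**New results.**

**Theorem 1.** *Let $\psi:\mathbb R\to[0,\infty)$ be an even $C^2$ function with $|\psi'|<1$. Assume one of the following:*

- **(A)** $\dfrac{\psi(s)-\psi(0)}{s}\le\psi'(s)\le\dfrac{\psi(t)}{t}$ *for all $s,t>0$;*
- **(B)** $\psi'(s)\le\dfrac12$ *and* $\psi(s)\ge\psi(0)-\dfrac s2$ *for all $s>0$;*
- **(C)** $\psi'(s)\le\dfrac{2s\,\psi(s)}{4+s^2+\psi(s)^2}$ *for all $s>0$.*

*Then every Alexandrov immersed torus satisfying (1), and in particular every embedded one, is rotationally symmetric.*

The standing assumptions $|\psi'|<1$ and $\psi\ge0$ express ellipticity and mean convexity. Both follow from (2). Under them, Theorem 1 covers the following classes.

1. **Every convex $\psi$ with $s\psi'\le\psi$.** Convexity gives the first inequality in (A). The function $\psi(t)/t$ is nonincreasing, so with $u=\max\{s,t\}$ we get $\psi'(s)\le\psi'(u)\le\psi(u)/u\le\psi(t)/t$. Thus (A) contains Brendle's theorem, removes the upper bound on $\psi''$, and weakens convexity. The function $(1+s^6)^{1/6}$ satisfies (A) but not (2).
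2. **Every $\psi$ with $|\psi'|\le\frac12$**, by (B). No convexity, monotonicity or comparison of $s\psi'$ with $\psi$ is needed. An example is $c+\frac12\sin^2s$ with $c\ge0$.
3. **Every $\psi$ that is nonincreasing on $[0,\infty)$**, by (C).

**Theorem 2.** *For every $\delta>0$ there are a smooth, even, convex function $\psi>0$ with $|\psi'|\le\frac12+\delta$ and an Alexandrov immersed torus satisfying (1) that is not rotationally symmetric.*

So the bound $\psi'\le\frac12$ in (B) is optimal, and the second inequality in (A) cannot be dropped. These examples are not embedded. We do not decide whether ellipticity alone suffices for embedded tori.

**Method.** As in [A, B1, B3], we study the curvature $\mu$ of the largest inscribed ball, and as in [B3] we show that $\mu=\lambda_1$. Semiconvexity of $\mu$ and integral estimates for it were used for mean curvature flow in [B4]. Our argument uses neither a maximum principle nor a Simons identity. We integrate the divergence of a vector field built from $\nabla\mu$ and the connection of the principal frame, and we average over the two contact points of each inscribed ball. This averaging replaces convexity of $\psi$.

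## 2. Preliminaries

In Sections 2–5, $\psi$ satisfies the standing assumptions and $F$ is an Alexandrov immersed torus satisfying (1). Write
$$p=\lambda_1,\qquad q=\lambda_2,\qquad s=p-q,\qquad \lambda_0=\psi(0)/2\ge0.$$
The map $s\mapsto(\psi(s)+s)/2$ is a diffeomorphism $[0,\infty)\to[\lambda_0,\infty)$. Hence (1) reads $q=f(p)$, where $f\in C^2[\lambda_0,\infty)$, $f(\lambda_0)=\lambda_0$, and
$$v:=-f'=\frac{1-\psi'}{1+\psi'}>0.$$

### 2.1 The principal frame

The torus has no umbilics. We recall the classical argument (compare [Br] and [B3, §2]). Identify $\Sigma$ conformally with a quotient of $\mathbb C$ and put $\varphi=h_{zz}$, so that $|\varphi|$ is comparable to $s$. The function $s$ is Lipschitz and $|\psi'(s)|\le Cs$ on $\Sigma$. The Codazzi equations therefore give
$$|\partial_{\bar z}\varphi|\le C|\nabla(p+q)|\le C'|\varphi|.$$
By the similarity principle, $\varphi$ is locally a holomorphic function times a nonvanishing continuous function. It does not vanish identically, since a torus is not totally umbilic. So its zeros are isolated and have positive index. The indices sum to zero, so there are no zeros.

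Thus $p$ and $q$ are smooth, and $p>\lambda_0>q$. Let $e_1,e_2$ be a local orthonormal principal frame, and write $\nabla_{e_1}e_1=\Gamma_2e_2$ and $\nabla_{e_2}e_2=\Gamma_1e_1$. The field $\Gamma=\Gamma_1e_1+\Gamma_2e_2$ is globally defined. The Codazzi and Gauss equations are
$$\Gamma_1=-\frac{e_1(q)}s=\frac{v\,e_1(p)}s,\qquad \Gamma_2=\frac{e_2(p)}s,\qquad \operatorname{div}\Gamma=1+pq.\tag{3}$$

### 2.2 Inscribed balls

Give $N$ the metric pulled back from $S^3$. For $x\in\Sigma$, let $r(x)$ be the largest time up to which the inward normal geodesic from $x$ minimizes distance to $\Sigma$. We use the following standard properties of this cut distance:

- $r$ is positive and continuous;
- $r$ is at most the focal distance $\operatorname{arccot}p<\pi/2$;
- if $r(x)$ is smaller than the focal distance, the cut point has a second nearest point on $\Sigma$.

Put
$$\mu=\cot r\ge p,\qquad \Omega=\{\mu>p\}.$$
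Let $\mathcal B_x\subset N$ be the closed ball of radius $r(x)$ about the cut point of $x$. Since $F$ commutes with the exponential maps, it maps $\mathcal B_x$ isometrically onto a round ball. Hence $F$ is injective on a neighbourhood of $\mathcal B_x$.

Call $y\neq x$ a *partner* of $x$ if $y\in\mathcal B_x\cap\Sigma$. In that case $\mathcal B_y=\mathcal B_x$ and $\mu(y)=\mu(x)$. Every point of $\Omega$ has a partner. Define
$$d(x,y)=1-\langle F(x),F(y)\rangle,\qquad k(x,y)=-\frac{\langle n(x),F(y)\rangle}{d(x,y)}.$$
The point $F(y)$ is interior to $F(\mathcal B_x)$ exactly when $k(x,y)>\mu(x)$. By the injectivity above and the continuity of $\mathcal B_x$, every partner $y$ of $x$ satisfies
$$k(x,y)=\mu(x),\qquad k(x',y')\le\mu(x')\ \text{ for }(x',y')\text{ near }(x,y).\tag{4}$$

**Lemma 3.** *The function $\mu$ is semiconvex in local charts.*

*Proof.* Since $\mu$ is continuous, it suffices to touch it from below at each point $x$ by a smooth function whose first two derivatives at $x$ are bounded independently of $x$. If $x\notin\Omega$, use $p$. Otherwise let $y$ be a partner of $x$.

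If $y$ is close to $x$, use $x'\mapsto k(x',x'+y-x)$ in a chart. The bounds are uniform because, by Taylor's formula, $k(x,x+t\omega)$ with $|\omega|=1$ extends smoothly to $t=0$. Its value there is the normal curvature in the direction $\omega$.

If $y$ is not close to $x$, use $k(\cdot,y)$. Here $d(x,y)$ is bounded below, since $\mathcal B_x$ is isometric to a convex round ball. ∎

Consequently $\mu$ is Lipschitz and has a second-order Taylor expansion almost everywhere. Its distributional Hessian is the sum of the pointwise Hessian, which is integrable, and a nonnegative singular measure [EG, Ch. 6].

Let $y$ be a partner of $x$. The reflection $\tau$ of $\mathbb R^4$ exchanging $F(x)$ and $F(y)$ fixes the centre of the ball, so it exchanges $n(x)$ and $n(y)$. We identify $T_y\Sigma$ with $T_x\Sigma$ by $\tau$, and put
$$A=\mu I-h(x),\qquad B=\mu I-h(y).$$
Let $\Omega^*$ be the set of $x\in\Omega$ that have exactly one partner $\iota(x)$, with $\iota(x)\in\Omega$.

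**Lemma 4.** *The set $\Omega^*$ is open and has full measure in $\Omega$. On it, $\mu$ is smooth and $\iota$ is a smooth involution preserving the measure $\det A\,d\mathrm{vol}$. Moreover, the field $\xi=A^{-1}\nabla\mu$ satisfies*
$$\frac2d=1+\mu^2+|\xi|^2,\qquad \nabla\xi=I+\mu h+\xi\otimes\xi+\frac1d\,(B^{-1}A-I),\tag{5}$$
*where $d=d(x,\iota(x))$.*

*Proof.* Let $x\in\Omega$ be a point at which $\mu$ has a second-order expansion, and let $y$ be a partner. By (4), the function
$$\Phi(x,y)=\mu(x)-\langle\mu(x)F(x)-n(x),F(y)\rangle$$
has a local minimum $0$ at $(x,y)$. The equation $\partial_x\Phi=0$ says that $\xi=F(y)^\top/d$, where $\top$ denotes projection to the tangent plane at $x$. Hence
$$F(y)=(1-d)F(x)-\mu d\,n(x)+d\,\xi.$$
Taking norms gives the first identity in (5). In particular $\xi$ determines $F(y)$, so the partner is unique.

Next, we have
$$\tau e_i=e_i+\xi_i(F(x)-F(y)),\qquad e_i(\mu F-n)=(\mu-\lambda_i)(\tau e_i+\xi_iF(y)),$$
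and $\mu F(x)-n(x)=\mu F(y)-n(y)$. These give $\partial_x\partial_y\Phi=-A$ and $\partial_y^2\Phi=B$. The Hessian of $\Phi$ is nonnegative and $A$ is invertible, so $B>0$. Thus $x\in\Omega^*$, which proves that $\Omega^*$ has full measure.

Now let $x\in\Omega^*$ be arbitrary and $y=\iota(x)$. For $x'$ near $x$, every partner of $x'$ is near $x$ or near $y$. The first alternative is impossible, because the upper limit of $k$ at $(x,x)$ is $p(x)<\mu(x)$. A partner near $y$ is a critical point of $k(x',\cdot)$, and $k(x,\cdot)$ has the nondegenerate Hessian $-B/d$ at $y$. By the implicit function theorem, $\Omega^*$ is open and $\iota$ and $\mu$ are smooth on it.

Differentiating $\partial_y\Phi(x,\iota(x))=0$ gives $D\iota=B^{-1}A$. This proves the invariance of the measure.

Finally, differentiate $\xi=F(y)^\top/d$. The derivative in $x$, with $y$ fixed, is $(1-1/d)I+\mu h+\xi\otimes\xi$. The derivative of $\xi_i$ in $y$ along $\tau e_j$ is $\langle e_i+\xi_iF(x),\tau e_j\rangle/d=\delta_{ij}/d$. The chain rule gives (5). ∎

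The next lemma is the concluding step in [AL, B3]. We include a short proof.

**Lemma 5.** *If $\mu\equiv p$, then $F$ is rotationally symmetric.*

*Proof.* Let $c$ be the geodesic of $\Sigma$ with $c(0)=x$ and $c'(0)=e_1$. For small $t$,
$$0\le\Phi(x,c(t))=-\tfrac16\,e_1(p)\,t^3+O(t^4).$$
So $e_1(p)=e_1(q)=\Gamma_1=0$ everywhere. Then $[e_1,e_2]=-\Gamma_2e_1$, and (3) gives $e_1(\Gamma_2)=0$.

Let $D$ be the flat derivative of $\mathbb R^4$, and put $b=D_{e_1}e_1=\Gamma_2e_2-pn-F$. Then
$$D_{e_2}e_1=0,\qquad D_{e_1}b=-|b|^2e_1,\qquad D_{e_2}b=-D_{[e_1,e_2]}e_1=\Gamma_2b.$$
So the plane spanned by $e_1$ and $b$ is constant. Let $J$ generate its rotations. Since $F\perp e_1$, the vector $JF$ is a multiple of $e_1$. ∎

## 3. An integral criterion

We regard $(\mu,p)$ as independent variables on $\mathcal D=\{\mu\ge p>\lambda_0\}$, with $q=f(p)$, $s=p-q$ and $v=v(p)$. A dot denotes $\partial/\partial p$. Put
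$$a_1=\mu-p,\qquad a_2=\mu-q,\qquad \alpha_i=1/a_i.$$

**Proposition 6.** *Let $w_0,w_1,w_2$ be nonnegative functions on $\mathcal D$ such that $w_0$, $w_1/a_1$ and $w_2/a_2$ are $C^1$ up to $\mu=p$. Assume the following.*

**(i)** *When $\mu=p$, we have $w_1/a_1=vw_0/s$ and $w_2/a_2=w_0/s$.*

**(ii)** $Z:=w_1(1+\mu p)+w_2(1+\mu q)-w_0(1+pq)\ge0$.

**(iii)** *For $\mu>p$, the quadratic forms*
$$\begin{aligned}
Q_1&=\partial_\mu(a_1w_1)\,\xi_1^2+\Big(\frac sv\dot w_1+w_2-w_1-a_1\partial_\mu w_0\Big)\xi_1\Gamma_1-\frac sv\dot w_0\,\Gamma_1^2,\\
Q_2&=\partial_\mu(a_2w_2)\,\xi_2^2+\big(s\dot w_2+w_1-w_2-a_2\partial_\mu w_0\big)\xi_2\Gamma_2-s\dot w_0\,\Gamma_2^2
\end{aligned}$$
*in the real variables $(\xi_i,\Gamma_i)$ are nonnegative, and $Q_i>0$ when $\xi_i\ne0$.*

**(iv)** *For $\mu>p$, the functions $u_1=w_1/a_2$ and $u_2=w_2/a_1$ satisfy $u_2>u_1$. Moreover, for $\lambda_0<p<\tilde p<\mu$,*
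$$\mathcal C:=-\Delta u_1\,\Delta\alpha_1-\Delta u_2\,\Delta\alpha_2\ge0,$$
*where $\Delta$ denotes the increment from $p$ to $\tilde p$ at fixed $\mu$.*

*Then $\mu\equiv p$ on $\Sigma$.*

*Proof.* Evaluate the $w_i$ at $(\mu(x),p(x))$. Let $T=\operatorname{diag}(w_1/a_1,w_2/a_2)$ in the principal frame. This is a nonnegative Lipschitz tensor on $\Sigma$. Put
$$X=T\nabla\mu-w_0\Gamma.$$

*Step 1: integration.* By Lemma 3, the distributional divergence of $X$ is a measure with nonnegative singular part. Its total mass is zero. So the density $\operatorname{div}X$ of its absolutely continuous part is integrable and has nonpositive integral.

By (3) and (i), $X-T\nabla(\mu-p)$ is a Lipschitz field that vanishes on $\{\mu=p\}$. The gradient and Hessian of $\mu-p$ also vanish almost everywhere on that set. Hence $\operatorname{div}X=0$ almost everywhere outside $\Omega$, and
$$\int_{\Omega^*}\operatorname{div}X\;d\mathrm{vol}\le0.\tag{6}$$

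*Step 2: the divergence.* On $\Omega^*$ we have $T\nabla\mu=w_1\xi_1e_1+w_2\xi_2e_2$. Its divergence is
$$\sum_iw_i\langle\nabla_{e_i}\xi,e_i\rangle+\xi_1\big(e_1(w_1)+(w_2-w_1)\Gamma_1\big)+\xi_2\big(e_2(w_2)+(w_1-w_2)\Gamma_2\big).$$
Also
$$\operatorname{div}(w_0\Gamma)=w_0(1+pq)+\sum_i\Gamma_i\,e_i(w_0).$$
Insert (5) together with
$$e_i(\mu)=a_i\xi_i,\qquad e_1(p)=s\Gamma_1/v,\qquad e_2(p)=s\Gamma_2.$$
With $W=\operatorname{diag}(u_1,u_2)$, the result is
$$G:=\frac{\operatorname{div}X}{\det A}=\frac{Z+Q_1+Q_2}{\det A}+\frac1d\operatorname{tr}\big(W(B^{-1}-A^{-1})\big).\tag{7}$$

*Step 3: averaging over the two contact points.* Let a tilde denote evaluation at $\iota(x)$. Let $\vartheta$ be the angle between the first principal directions at $x$ and $\iota(x)$, compared by $\tau$. Adding (7) at the two points and using (ii) and (iii) gives
$$G+G\circ\iota\ge\frac{Q_1+Q_2}{\det A}+\frac1d\operatorname{tr}\big((W-\tilde W)(B^{-1}-A^{-1})\big).$$
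The trace equals
$$\mathcal C+\sin^2\vartheta\,\big[(u_2-u_1)(\tilde\alpha_1-\tilde\alpha_2)+(\tilde u_2-\tilde u_1)(\alpha_1-\alpha_2)\big].$$
The expression $\mathcal C$ is symmetric in $p$ and $\tilde p$. So by (iv), $\mathcal C\ge0$ and the bracket is positive.

By (6) and Lemma 4,
$$\int_{\Omega^*}(G+G\circ\iota)\det A\;d\mathrm{vol}\le0.$$
Therefore $\xi\equiv0$ and $\sin\vartheta\equiv0$ on the open set $\Omega^*$. Now (5) gives
$$A^{-1}+B^{-1}=\frac{2\mu}{1+\mu^2}\,I.$$
But $\sin\vartheta=0$, so the left side has the distinct eigenvalues $\alpha_1+\tilde\alpha_1>\alpha_2+\tilde\alpha_2$. Hence $\Omega^*$ is empty. The open set $\Omega$ then has measure zero, so it is empty too. ∎

By Lemma 5, Theorem 1 follows once we find suitable weights in each case.

## 4. Proof of Theorem 1 in case (B)

Condition (B) says that $v\ge\frac13$ and $p-\lambda_0\ge s/4$. Take
$$w_2=\frac{a_1}{\mu-\lambda_0},\qquad w_1=\frac{a_1}{a_2}\,w_2,\qquad w_0=w_1+w_2.$$
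All terms in (i) vanish when $\mu=p$. Condition (ii) holds because
$$Z=\frac{a_1^2\,(p+q)}{\mu-\lambda_0}\ge0.$$

For $\mu>p$, put
$$Y=\frac{a_1}{a_2}\in(0,1),\qquad \sigma=1-Y=\frac s{a_2},\qquad \kappa=\frac{a_2}{\mu-\lambda_0}.$$
Then $u_2=1/(\mu-\lambda_0)$ is independent of $p$, and $u_1=Y^2u_2<u_2$. As $p$ increases, $u_1$ decreases and $\alpha_1$ increases. This gives (iv).

It remains to check (iii). We have
$$\begin{aligned}
a_2\,\partial_\mu\log w_2&=\tfrac1Y-\kappa,& s\,\partial_p\log w_2&=-\tfrac\sigma Y,\\
a_2\,\partial_\mu\log w_1&=\tfrac2Y-1-\kappa,& s\,\partial_p\log w_1&=-\tfrac{2\sigma}Y-v\sigma.
\end{aligned}$$
Substituting these and writing $\xi_i=\zeta_i+\Gamma_i$ gives
$$\begin{aligned}
\frac{Q_1}{w_2}&=Y(3-Y-\kappa Y)\,\zeta_1^2+\Big(2Y+\kappa Y\sigma-\frac{2\sigma}v\Big)\zeta_1\Gamma_1+\Big(\kappa Y+\frac{\sigma}{vY}\Big)\Gamma_1^2,\\
\frac{Q_2}{w_2}&=\frac{1+Y-\kappa Y}{Y}\,\zeta_2^2+(2Y-\kappa\sigma)\,\zeta_2\Gamma_2+Y(\kappa+v\sigma)\,\Gamma_2^2.
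\end{aligned}$$
The determinants of these two forms are, respectively,
$$Y^2E_1+\frac\sigma v\Big(3-\frac\sigma v+Y(1-\kappa Y)\Big)\qquad\text{and}\qquad E_2+v\sigma(1+Y-\kappa Y),\tag{8}$$
where
$$E_1=2\kappa-1-\tfrac14\kappa^2(1+Y)^2,\qquad E_2=E_1+\sigma(1+Y-\kappa\sigma).$$

Since $s/4\le p-\lambda_0\le s$, we have
$$1\le\kappa\le\frac4{1+3Y},$$
and in particular $\kappa Y\le1$. Both $E_i$ are concave in $\kappa$. At $\kappa=1$,
$$E_1=\frac{\sigma(3+Y)}4,\qquad E_2=\frac{3\sigma(1+3Y)}4.$$
At $\kappa=4/(1+3Y)$,
$$E_1=\frac{\sigma(3+13Y)}{(1+3Y)^2},\qquad E_2=\frac{3\sigma Y(4+9Y+3Y^2)}{(1+3Y)^2}.$$
So $E_1,E_2>0$ on the whole range of $\kappa$. Since $\sigma/v\le3$, both determinants in (8) are positive. The coefficients of $\Gamma_i^2$ are positive too, so $Q_1$ and $Q_2$ are positive definite. ∎

## 5. Proof of Theorem 1 in cases (A) and (C)

In case (A) let $\gamma=\inf v$, and in case (C) let $\gamma=1$. Since $v(\lambda_0)=1$, we have $\gamma\in[0,1]$. Put
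$$\epsilon=1-\gamma,\qquad \eta=f(\mu),\qquad m=\mu-\eta,\qquad v_*=v(\mu),\qquad g(t)=\frac{2v(t)}{(t-f(t))^2}.$$
Let $\chi(\mu)>0$ solve $\chi'=-\epsilon\chi/m$ on $(\lambda_0,\infty)$. Take $w_0=\chi$ and
$$\begin{aligned}
w_1&=\frac\chi m\Big[q-\eta+\epsilon\int_p^\mu(\mu-t)(t-q)\,g(t)\,dt\Big],\\
w_2&=\frac\chi m\Big[m-\gamma a_1+\epsilon\int_p^\mu(\mu-t)(t-p)\,g(t)\,dt\Big].
\end{aligned}$$
These functions are nonnegative. Since $q-\eta=\int_p^\mu v\,dt$, they have the required regularity and satisfy (i).

We record the consequences of (A). Its two inequalities translate into
$$v(t)\le\frac{\lambda_0-f(t)}{t-\lambda_0},\qquad \gamma t+f(t)\ge0\qquad(t>\lambda_0).\tag{9}$$
By the first of these, the quotient $(\lambda_0-f(t))/(t-\lambda_0)$ is nonincreasing. Its limit at $\lambda_0$ is $1$, so it is at most $1$. Hence, in case (A),
$$v\le1,\qquad a_1+a_2\le2(\mu-\lambda_0),\qquad (1+v_*)(\mu-\lambda_0)\le m.\tag{10}$$

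### Condition (ii)

In case (C),
$$\frac m\chi Z=(p+q)(1-\mu\eta)-(\mu+\eta)(1-pq).$$
This is a positive multiple of $\sin(\Theta(p)-\Theta(\mu))$, where
$$\Theta(t)=\arctan t+\arctan f(t)\in[0,\pi).$$
Condition (C) is equivalent to $v(1+p^2)\ge1+q^2$, that is, to $\Theta'\le0$. So $Z\ge0$.

In case (A),
$$\begin{aligned}
\frac m\chi Z={}&(q-\eta-\gamma a_1)(1+\mu p)+a_1(\gamma\mu s+mq)\\
&+\epsilon\int_p^\mu(\mu-t)\,g(t)\,\big[s(1+\mu p)+(t-p)(2+\mu(p+q))\big]\,dt.
\end{aligned}$$
The first term is nonnegative because $v\ge\gamma$, and the third because $p+q\ge0$. The second is nonnegative if $q\ge0$. If $q<0$, then (9) gives $m\le(1+\gamma)\mu$, and so $\gamma\mu s+mq\ge\mu(\gamma p+q)\ge0$.

### Condition (iii)

Let $M=\int_p^\mu(\mu-t)g(t)\,dt$. Direct computation gives
$$\begin{aligned}
\tfrac m\chi\,\dot w_1&=-v\big(1+2\epsilon a_1/s-\epsilon M\big),& \tfrac m\chi\,\dot w_2&=\gamma-\epsilon M,\\
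\tfrac m\chi\,(w_2-w_1)&=s+\epsilon a_1-\epsilon sM,& \tfrac m\chi\,\partial_\mu w_0&=-\epsilon.
\end{aligned}\tag{11}$$
Hence the mixed coefficients of $Q_1$ and $Q_2$ vanish. Since also $\dot w_0=0$, it suffices to show that $\partial_\mu(a_iw_i)>0$.

Using $(\chi/m)'=-(1+\epsilon+v_*)\chi/m^2$, we find
$$\begin{aligned}
\frac{m^2}\chi\,\partial_\mu(a_1w_1)&=(q-\eta)(p-\eta)+v_*a_1a_2-\epsilon a_1(q-\eta)+\epsilon\int_p^\mu(t-q)\,b_1\,g\,dt,\\
\frac{m^2}\chi\,\partial_\mu(a_2w_2)&=(q-\eta)(m-\gamma a_1)+\gamma(\epsilon+v_*)a_1a_2+\epsilon\int_p^\mu(t-p)\,b_2\,g\,dt,
\end{aligned}$$
where
$$b_i(t)=m(a_i+\mu-t)-(1+\epsilon+v_*)\,a_i(\mu-t).$$
In case (C) we have $\epsilon=0$, and both expressions are positive.

Assume (A). By (10), for $p<t<\mu$,
$$\frac1{a_2}+\frac1{\mu-t}\ge\frac1{a_2}+\frac1{a_1}\ge\frac2{\mu-\lambda_0}\ge\frac{2(1+v_*)}m.$$
So $b_2\ge0$, and the second expression is positive. Next, again by (10),
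$$b_1=(\mu-t)\big(m-(1+v_*)a_1\big)+a_1\big(m-\epsilon(\mu-t)\big)\ge a_1(t-\eta)\ge a_1(t-f(t)).$$
Since $v\le1$, we have $q-f(t)\le t-p\le t-q$, and hence $2(t-q)\ge t-f(t)$. Therefore
$$\int_p^\mu(t-q)\,b_1\,g\,dt\ge a_1\int_p^\mu v\,dt=a_1(q-\eta).$$
So the first expression is positive as well.

### Condition (iv)

Fix $\mu$ and divide the weights by the constant $\chi/m$. Put
$$L=\frac{w_2-w_1}s,\qquad R=w_2+a_1L=w_1+a_2L.$$
Then $u_1=R\alpha_2-L$ and $u_2=R\alpha_1-L$. From (11),
$$\dot L=-\epsilon\,\frac{a_2-va_1}{s^2},\qquad \dot R=-\epsilon\,\frac{a_2^2-va_1^2}{s^2},\qquad R|_{p=\mu}=m.$$

Introduce the positive increasing functions of $p\in(\lambda_0,\mu)$
$$U=\alpha_1-\frac1{\mu-\lambda_0},\qquad V=\frac1{\mu-\lambda_0}-\alpha_2,\qquad S=U+V=\frac s{a_1a_2}.$$
Then $u_2-u_1=RS$, and the formulas above become
$$dR=-\epsilon\,\frac{dU-dV}{S^2},\qquad du_1=-\Big(R+\frac\epsilon S\Big)dV,\qquad du_2=\Big(R-\frac\epsilon S\Big)dU.$$
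Thus
$$\mathcal C=\Delta U\int_p^{\tilde p}\Big(R+\frac\epsilon S\Big)dV+\Delta V\int_p^{\tilde p}\Big(R-\frac\epsilon S\Big)dU.\tag{12}$$
In case (C) we have $\epsilon=0$ and $R=m$, so (iv) holds.

Assume (A). The ratio
$$\frac VU=\frac{\lambda_0-q}{p-\lambda_0}\cdot\frac{a_1}{a_2}$$
is nonincreasing and at most $1$. So $\beta=V/S$ is nonincreasing and at most $\frac12$, and $dV\le\beta\,dS$. Since $S\to\infty$ as $p\to\mu$, we obtain
$$R=m+\epsilon\int_p^\mu\frac{dS-2\,dV}{S^2}\ge m+\epsilon\,\frac{1-2\beta}S>0.$$
This proves $u_2>u_1$. It also gives
$$R+\frac\epsilon S\ge\frac{2\epsilon U}{S^2},\qquad R-\frac\epsilon S\ge-\frac{2\epsilon V}{S^2}.$$

Let $\mathcal I=\int_p^{\tilde p}U\,S^{-2}\,dV$, and let a tilde denote the value at $\tilde p$. Since $d\beta=(U\,dV-V\,dU)/S^2$, formula (12) yields
$$\mathcal C\ge2\epsilon\,\big[(\Delta U-\Delta V)\,\mathcal I-(\beta-\tilde\beta)\,\Delta V\big].$$
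Now $U\ge S/2$ gives $\mathcal I\ge\Delta V/(2\tilde S)$, while
$$0\le\tilde S(\beta-\tilde\beta)=\beta\,\Delta S-\Delta V\le\tfrac12(\Delta U-\Delta V).$$
Hence $\mathcal C\ge0$. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Use the coordinates $(\sin\rho\,e^{i\theta},\cos\rho\,e^{i\phi})$ on $S^3$. Fix an integer $j\ge3$ and $\rho_0\in(0,\pi/4)$. For a small smooth $\pi$-periodic function $u$, consider
$$N=\{0\le\rho\le\rho_0+u(\theta-\phi/j)\},\qquad \theta\in\mathbb R/2\pi\mathbb Z,\quad \phi\in\mathbb R/2\pi j\mathbb Z.$$
This is a solid torus in the $j$-fold cover of $\{\rho<\pi/2\}$, so its boundary is Alexandrov immersed.

For $u=0$ the principal curvatures are $p_0=\cot\rho_0$ and $q_0=-\tan\rho_0$. Their linearizations in $u$ are, respectively,
$$-\frac{u''+u}{\sin^2\rho_0}\qquad\text{and}\qquad-\frac{j^{-2}u''+u}{\cos^2\rho_0}.\tag{13}$$

**A periodic solution.** For a parameter $\Lambda>0$, consider the equation
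$$\Lambda\tan^2\rho_0\,(\lambda_1-p_0)+(\lambda_2-q_0)=0.\tag{14}$$
Near $u=0$ this is a smooth autonomous second-order ODE for $u(t)$, which by (13) can be solved for $u''$. It is invariant under $t\mapsto-t$, because $(\theta,\phi)\mapsto(-\theta,-\phi)$ is an isometry. Its linearization is
$$u''+\omega^2u=0,\qquad \omega^2=\frac{\Lambda+1}{\Lambda+j^{-2}}.$$
The frequency $\omega$ is strictly decreasing in $\Lambda$, and it equals $2$ at $\Lambda_0=(1-4j^{-2})/3$.

Let $u$ be the solution with $u(0)=\varepsilon$ and $u'(0)=0$. As $\varepsilon\to0$, we have $u/\varepsilon\to\cos\omega t$ in $C^2[0,\pi/2]$, uniformly for $\Lambda$ near $\Lambda_0$. The limit of $u'(\pi/2)/\varepsilon$ is $-\omega\sin(\omega\pi/2)$, which changes sign at $\Lambda_0$. So for small $\varepsilon>0$ there are parameters $\Lambda_\varepsilon\to\Lambda_0$ for which $u'(\pi/2)=0$. Reflecting at $0$ and $\pi/2$ gives a smooth $\pi$-periodic solution, and hence a torus satisfying (14).

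**The function $\psi$.** Equation (14) can be written as
$$\lambda_1+\lambda_2=H_0+b\,(\lambda_1-\lambda_2-s_0),\qquad b=\frac{1-\Lambda_\varepsilon\tan^2\rho_0}{1+\Lambda_\varepsilon\tan^2\rho_0},$$
where $H_0=p_0+q_0>0$ and $s_0=p_0-q_0$. Choose $j$ large, $\rho_0$ close to $\pi/4$, and then $\varepsilon$ small. Then $0<b<\min\{1,\frac12+\delta\}$, and $\lambda_1+\lambda_2>H_0/2$ on the torus.

Let $\psi$ be the convolution of $\max\{H_0/4,\ H_0+b(|s|-s_0)\}$ with an even mollifier of sufficiently small support. Then $\psi$ is smooth, even, convex and positive, with $|\psi'|\le b$. The torus satisfies (1).

**The torus is not rotationally symmetric.** By (13),
$$\lambda_1=p_0+\frac{3\varepsilon\cos2t}{\sin^2\rho_0}+o(\varepsilon),\qquad t=\theta-\phi/j,$$
so $\lambda_1$ is not constant. It is constant along $j^{-1}\partial_\theta+\partial_\phi$, which for small $\varepsilon$ is nowhere a principal direction.

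Suppose that $J\in\mathfrak{so}(4)$ has rank 2 and $\langle JF,n\rangle\equiv0$. Then $\lambda_1$ is also constant along $JF$. Differentiating $\langle JF,n\rangle=0$ gives $h(JF)=Jn$. The equation $\langle JF,n\rangle=0$ also says that the projections of $F$ and $n$ to the plane $\operatorname{im}J$ are linearly dependent. Hence $JF$ is a principal direction on the dense set where it is nonzero.

On that set, $d\lambda_1$ annihilates two independent vectors. So $\lambda_1$ is constant, a contradiction. ∎

## References

[A] B. Andrews, *Noncollapsing in mean-convex mean curvature flow*, Geom. Topol. 16 (2012), 1413–1418.

[AHL] B. Andrews, Z. Huang, H. Li, *Uniqueness for a class of embedded Weingarten hypersurfaces in $S^{n+1}$*, Adv. Lect. Math. 33 (2015), 103–114.

[AL] B. Andrews, H. Li, *Embedded constant mean curvature tori in the three-sphere*, J. Differential Geom. 99 (2015), 169–189.

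[B1] S. Brendle, *Embedded minimal tori in $S^3$ and the Lawson conjecture*, Acta Math. 211 (2013), 177–190.

[B2] S. Brendle, *Alexandrov immersed minimal tori in $S^3$*, arXiv:1211.5112.

[B3] S. Brendle, *Embedded Weingarten tori in $S^3$*, arXiv:1305.2881.

[B4] S. Brendle, *A sharp bound for the inscribed radius under mean curvature flow*, Invent. Math. 202 (2015), 217–237.

[Br] R. Bryant, *Complex analysis and a class of Weingarten surfaces*, arXiv:1105.5589.

[EG] L. C. Evans, R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

[HKS] L. Hauswirth, M. Kilian, M. U. Schmidt, *Mean-convex Alexandrov embedded constant mean curvature tori in the 3-sphere*, arXiv:1309.4278.

[Z] Y. Zhao, *A spinorial proof of the Lawson conjecture*, arXiv:2612.02841.
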